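\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{bm}

\title{An upper bound on the effects of inhomogeneities on the Hubble constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
How much of the Hubble tension can be caused by cosmic structure is usually estimated with perturbation theory, simulations or models of gravitational collapse.
In this paper, we derive an upper bound in full general relativity.
We assume that the metric is within \(\epsilon\) of a flat \(\Lambda\)CDM metric and that the null energy condition holds along the observed light rays.
No symmetry and no bound on any derivative of the metric are required, and caustics are allowed.
For a volume-limited sample of depth \(z\), moving as irrotational dust continued through shell crossing by a relativistic adhesion rule, we show that the fitted Hubble constant exceeds the background value by at most a fraction \(\mathcal{O}(\Omega_{\mathrm{m}}z+\epsilon/z^2)\), with explicit constants.
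The proof combines the focusing theorem with the isoperimetric inequality.
The first term is absent if the metric varies slowly in time.
For \(\epsilon=10^{-4}\) and \(z=0.15\), the excess is below \(5\%\) unless the sample has a net outflow.
We also determine the best possible leading coefficients and show that the energy condition cannot be dropped.
}

\begin{document}

\maketitle
\flushbottom

\section{Introduction}

The \(\Lambda\)CDM model fitted to the cosmic microwave background gives \(H_0=67.36\pm0.54\,\mathrm{km\,s^{-1}Mpc^{-1}}\)~\cite{Planck}, whereas the distance ladder gives \(H_0=73.04\pm1.04\,\mathrm{km\,s^{-1}Mpc^{-1}}\)~\cite{Riess}.
The latter is larger by \(8.4\%\).
Since the late universe is strongly inhomogeneous, it has been proposed that non-linear structure is responsible for this difference~\cite{Bolejko,Heinesen}.
On the other hand, perturbative calculations~\cite{BenDayan,Bechaz} and simulations~\cite{Wu,Macpherson18,Adamek,Macpherson24} typically find effects of a few percent or less for all-sky samples.

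Miura and Tanaka~\cite{Miura} showed that the answer can depend strongly on the treatment of collapsed regions.
They followed one light ray across one plane-symmetric overdensity in Newtonian cosmology.
The relative shift of the Hubble constant was \(2.7\times10^{-6}\) in the adhesion model, but \(9.5\times10^{-2}\) when the fluid elements were frozen at turnaround.
They also argued by order counting that corrections beyond Newtonian gravity are too small to matter.
This raises the question of how large the shift can be for an arbitrary three-dimensional structure in general relativity.

The natural assumption is that the metric is close to a Friedmann-Lema\^itre-Robertson-Walker (FLRW) metric, which is expected to hold to about \(10^{-4}\) away from compact objects~\cite{GW14}.
However, redshifts depend on the first derivatives of the metric and distances on the second ones.
Green and Wald~\cite{GW11,GW14} constrained the backreaction on the averaged Einstein equation when the first derivatives are bounded, but their theorems do not concern the Hubble diagram.
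R\"as\"anen~\cite{Rasanen} showed that the redshift stays close to the background value if the first derivatives and the peculiar velocities are small, and that the distance need not do so (see also~\cite{Enqvist}).
Flux conservation~\cite{Weinberg,Kibble} fixes the mean magnification once the area of the source surface is known, and this area has been estimated perturbatively and numerically~\cite{Kaiser,Breton}.
As far as we know, none of the existing arguments bounds the measured Hubble constant in terms of the amplitude of the metric perturbation alone.

In this work we obtain such a bound.
Its origin is simple.
The mean of \(1+z\) over a sample of supernovae is the ratio of two volumes of the past light cone, one measured with the proper time of the sources and the other with the affine parameter.
The focusing theorem bounds the second volume from below by the area of the wavefront.
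The isoperimetric inequality bounds this area from below by the enclosed coordinate volume, which in turn controls the first volume.
The derivatives of the metric never have to be estimated.
The focusing step is familiar from the empty-beam distance~\cite{DyerRoeder} and from the Bishop-Gromov type comparison theorems for null cones~\cite{CCM,Grant}, and energy conditions have been used to bound \(H_0\) within FLRW models~\cite{Visser}.
What we add is the combination with the isoperimetric inequality, which turns focusing into a constraint on the redshift.

Section~\ref{sec:bound} states the assumptions and derives our main result, Eq.~\eqref{eq:main}.
Section~\ref{sec:slow} gives a second bound for metrics that vary slowly in time.
In Section~\ref{sec:optimal}, we examine the optimality of these bounds.
Section~\ref{sec:conclusion} contains the conclusions and the limitations.

\section{Hubble constant bound from the geometry of the past light cone}\label{sec:bound}

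In this section, we introduce three assumptions, Eqs.~\eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:A3}, and bound the fitted Hubble constant without any approximation.
We set \(c=1\).

\subsection{Background and metric}

The background is a flat \(\Lambda\)CDM universe with \(0<\Omega_{\mathrm{m}}\le1\) and Hubble constant \(H_0\).
We denote its cosmic time by \(t\), its conformal time by \(\eta\) and its scale factor by \(a\), with \(a=1\) at the time of observation \(\eta_0\).
We define
\begin{align}
\chi\equiv\eta_0-\eta\,,\qquad \ell\equiv t_0-t\,,\qquad \bar z\equiv a^{-1}-1\,,
\end{align}
so that \(d\ell=a\,d\chi\).
The background angular diameter distance is
\begin{align}
\bar D(z)=\frac{1}{1+z}\int_0^z\frac{dz'}{H(z')}\qquad(z>-1)\,,
\end{align}
and it satisfies \(\bar D(\bar z)=a\chi\).

We will use the fact that \(\bar D\) lies below its tangent lines.
For \(0\le z_1\le1/2\) and all \(z>-1\),
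\begin{align}\label{eq:tangent}
\bar D(z)\le w_1(z_1)(1+z)-w_2(z_1)\,,\qquad
w_1\equiv\frac{d\bar D}{dz}=\frac{H^{-1}-\bar D}{1+z}\,,\qquad w_2\equiv H^{-1}-2\bar D\,,
\end{align}
with equality at \(z=z_1\).
To see this, we first note that \(H(z)/H(z')\le[(1+z)/(1+z')]^{3/2}\) for \(z'\le z\).
This gives \(H\bar D\le2(\sqrt{1+z}-1)<1/2\) on \([0,1/2]\).
Hence, \(w_1\) and \(w_2\) are positive and decreasing on this interval, with \(w_1(0)=1/H_0\).
Next, in terms of \(\xi=z/(1+z)\), we have
\begin{align}
\frac{d}{dz}\frac{d\bar D}{d\xi}=-\frac{1+z}{H^2}\frac{dH}{dz}\le0\,.
\end{align}
Thus, \(\bar D\) is concave in \(\xi\), and its slope at \(z_1\) is positive.
Since \(\xi\) is concave in \(z\), Eq.~\eqref{eq:tangent} follows.

The actual spacetime has a smooth metric
\begin{align}\label{eq:metric}
ds^2=a^2(\eta)\left[-N^2d\eta^2+\gamma_{ij}(dx^i+\beta^id\eta)(dx^j+\beta^jd\eta)\right],
\end{align}
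where \(\bm{x}\in\mathbb{R}^3\) and \(\eta\) is later than some initial time \(\eta_{\mathrm{i}}\).
No gauge condition is imposed, and scalar, vector and tensor perturbations are all included.
Our first assumption is
\begin{align}\label{eq:A1}
e^{-\epsilon}\le N\pm|\beta|\le e^{\epsilon}\,,\qquad
e^{-2\epsilon}\delta_{ij}\le\gamma_{ij}\le e^{2\epsilon}\delta_{ij}\,,
\end{align}
where \(|\beta|^2=\gamma_{ij}\beta^i\beta^j\) and the second relation holds in the sense of quadratic forms.
In the Newtonian gauge, \(\epsilon\) is essentially the maximum of the absolute values of the potentials.
The derivatives of the metric, and hence the density contrast, can be arbitrarily large.

\subsection{Light propagation}\label{sec:light}

We place the observation event \(o\) at \((\eta_0,\bm{0})\).
The 4-velocity of the observer is arbitrary.
From Eq.~\eqref{eq:A1}, every causal curve has Euclidean coordinate speed at most \(e^{2\epsilon}\), and every curve with speed at most \(e^{-2\epsilon}\) is causal.
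Therefore, the constant-\(\eta\) slices are Cauchy surfaces.
Since the lines of constant \(\bm{x}\) are timelike, the boundary \(\mathcal{C}\) of the causal past of \(o\) is the graph \(\chi=T(\bm{x})\) of a Lipschitz function, with
\begin{align}\label{eq:T}
e^{-2\epsilon}|\bm{x}|\le T(\bm{x})\le e^{2\epsilon}|\bm{x}|\,.
\end{align}

We use two standard properties of globally hyperbolic spacetimes~\cite{Wald}.
First, every point of \(\mathcal{C}\) is joined to \(o\) by a null geodesic lying in \(\mathcal{C}\).
Second, a null geodesic from \(o\) cannot remain in \(\mathcal{C}\) beyond a conjugate point or an intersection with another such geodesic, and it never returns once it has left.
By a ray we mean the part of such a geodesic that lies in \(\mathcal{C}\) and has \(\chi\le\chi_{\mathrm{m}}\), where \(\chi_{\mathrm{m}}<\eta_0-\eta_{\mathrm{i}}\) is the depth of the survey.
Physically, the rays carry the first image of each event.
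We write \(z_{\mathrm{m}}=\bar z(\chi_{\mathrm{m}})\) and \(\bar D_{\mathrm{m}}=\bar D(z_{\mathrm{m}})\).

Let \(k^\mu=dx^\mu/d\lambda\) be the past-directed affine tangent, normalized by \(u_\mu k^\mu=1\) at the observer.
A source with 4-velocity \(u^\mu\) then has \(1+z=u_\mu k^\mu\).
The angular diameter distance \(D=D_{\mathrm{L}}/(1+z)^2\) obeys~\cite{SEF}
\begin{align}
\frac{d^2D}{d\lambda^2}=-\left(|\tilde\sigma|^2+\frac12R_{\mu\nu}k^\mu k^\nu\right)D\,,\qquad
D\big|_{o}=0\,,\qquad\frac{dD}{d\lambda}\bigg|_{o}=1\,,
\end{align}
where \(\tilde\sigma\) is the null shear, and \(D>0\) in the interior of each ray.
Our second assumption is
\begin{align}\label{eq:A2}
R_{\mu\nu}k^\mu k^\nu\ge0\quad\text{on the rays}\,.
\end{align}
By the Einstein equation, this holds for any matter obeying the null energy condition and any cosmological constant.

Equation~\eqref{eq:A2} implies that \(D\) is concave in \(\lambda\) and that \(dD/d\lambda\le1\).
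Let \(D_{\max}\) be the maximum of \(D\) on a given ray.
Integrating \(D^p\ge D^p\,dD/d\lambda\) up to the point of the maximum, we obtain
\begin{align}\label{eq:focus}
\int D^p\,d\lambda\ge\frac{D_{\max}^{p+1}}{p+1}\qquad(p>0)\,.
\end{align}

\subsection{Adhesion model in general relativity}\label{sec:adhesion}

Our third assumption concerns the motion of the sources.
We require that, for some constant \(\sigma\ge0\),
\begin{align}\label{eq:A3}
\int\left[(1+z)\,d\lambda-d\ell\right]\le\sigma\quad\text{on every segment of every ray}\,.
\end{align}
If a source has Lorentz factor \(\Gamma\) and recession velocity \(v_{\mathrm{r}}\) relative to the normal of the slices, then \((1+z)d\lambda=N\Gamma(1+v_{\mathrm{r}})d\ell\).
Thus, Eq.~\eqref{eq:A3} limits the line integral of the peculiar velocity.

For irrotational dust, this condition follows from Eq.~\eqref{eq:A1}, even after shell crossing.
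We define \(\tau(p)\) as \(t_{\mathrm{i}}\equiv t(\eta_{\mathrm{i}})\) plus the maximum proper time along causal curves from the initial slice to the event \(p\).
This is the cosmological time function of Ref.~\cite{AGH}, measured from the initial slice.
The maximum is attained by a timelike geodesic~\cite{Wald}, and we let the source at \(p\) move along any such geodesic.
Before shell crossing, these are the world lines of irrotational dust released orthogonally from the initial slice.
Afterwards, the rule selects the stream that gives the absolute maximum, just as the Newtonian adhesion model does~\cite{Gurbatov,Miura}.

The proper time along any causal curve is at most \(e^{\epsilon}\Delta t\), while that along a curve normal to the slices is at least \(e^{-\epsilon}\Delta t\).
Hence,
\begin{align}\label{eq:tau}
(e^{-\epsilon}-1)t_0\le\tau-t\le(e^{\epsilon}-1)t_0
\end{align}
in the past of \(o\).
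Along a ray, \(\tau\) is non-increasing in \(\lambda\), and so it is differentiable almost everywhere.
Let \(p\) be a point of differentiability, and take \(p_1\) slightly before \(p\) on the maximizing geodesic.
For \(p'\) near \(p\), we have \(\tau(p')\ge\tau(p_1)+d(p_1,p')\), where \(d\) is the proper time along the short geodesic joining the two points.
Equality holds at \(p'=p\), where the right-hand side is smooth and has gradient \(-u_\mu\).
It follows that \(d\tau/d\lambda=-(1+z)\) at \(p\), which is the well-known relation for smooth flows~\cite{GMNV}.
By Lebesgue's theorem on monotone functions, \(\int(1+z)d\lambda\) over a segment does not exceed the decrease of \(\tau\).
Therefore, Eq.~\eqref{eq:A3} holds with \(\sigma\) equal to the range of \(\tau-t\) on the rays, and in particular with
\begin{align}\label{eq:sigma}
\sigma=2t_0\sinh\epsilon\,.
\end{align}
In the model of Ref.~\cite{Miura}, the proper time of the dust is \((1+\phi)t\) to the order considered there.
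It is continuous across the collapsed sheet, so \(\sigma\) is at most the range of \(\phi t\).

We will need Eq.~\eqref{eq:A3} with a weight.
Let \(g\ge0\) be a non-increasing function of \(\chi\).
We can write \(gD^2\) as the integral of the indicator function of the set \(\{g>y,\ D^2>y'\}\) over \(0<y<g(0)\) and \(0<y'<D_{\max}^2\).
Because \(D\) is concave in \(\lambda\), each of these sets is a segment of the ray or is empty.
Applying Eq.~\eqref{eq:A3} to each segment, we find
\begin{align}\label{eq:layer}
\int gD^2\left[(1+z)\,d\lambda-d\ell\right]\le\sigma\,g(0)\,D_{\max}^2\,.
\end{align}

\subsection{Setup of the sample}

We consider standard candles that occur at a constant rate per unit 4-volume and are observed over the whole sky, out to the emission time \(\chi_{\mathrm{m}}\).
An element of a light beam sweeps out the rest-frame volume \((1+z)D^2d\lambda\,d\Omega\), and the rate seen by the observer is reduced by the factor \(1+z\).
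The observed events are therefore distributed with the measure
\begin{align}
dW=D^2\,d\lambda\,d\Omega\,.
\end{align}

As in Ref.~\cite{Miura}, we fix the shape of the background relation and assign to each source the value \(H_0^{\mathrm{(I)}}=H_0\bar D(z)/D\).
We define the fitted Hubble constant \(\hat H_0\) as the mean of \(H_0^{\mathrm{(I)}}\) weighted by \(D\).
Equivalently, \(\hat H_0\) is the value for which the predicted distances and the measured distances have the same sum.
For a large sample,
\begin{align}\label{eq:estimator}
\frac{\hat H_0}{H_0}=\frac1M\int\bar D(z)\,dW\,,\qquad M\equiv\int D\,dW\,.
\end{align}
Since \(H_0\bar D(z)\) does not depend on \(H_0\), the estimate \(\hat H_0\) is determined by the observed redshifts and fluxes.
It equals \(H_0\) in the background universe.

We introduce three volumes of the light cone,
\begin{align}
W=\int dW\,,\qquad V=\int(1+z)\,dW\,,\qquad U=\int D^2\,d\ell\,d\Omega\,.
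\end{align}
The mean redshift of the sample is \(\langle z\rangle=V/W-1\).
We also define \(D_*\) and \(V_*\) by
\begin{align}
4\pi D_*^2\equiv\int D_{\max}^2\,d\Omega\,,\qquad V_*\equiv\frac{4\pi}{3}D_*^3\,.
\end{align}
Equation~\eqref{eq:focus} with \(p=2,3\) and H\"older's inequality give
\begin{align}\label{eq:WM}
W\ge V_*\,,\qquad M\ge\pi D_*^4\,,
\end{align}
and Eq.~\eqref{eq:layer} with \(g=1\) gives
\begin{align}\label{eq:VU}
V\le U+4\pi\sigma D_*^2\,.
\end{align}

\subsection{Area and volume of the light cone}

It remains to bound \(D_*\) from below and \(U\) from above.
Only Eq.~\eqref{eq:A1} is used for this purpose.
Let \(B_\chi=\{\bm{x}:T(\bm{x})\le\chi\}\) be the region enclosed by the wavefront at time \(\chi\), and write its Euclidean volume as \(4\pi\varrho^3(\chi)/3\).
From Eq.~\eqref{eq:T},
\begin{align}\label{eq:rho}
e^{-2\epsilon}\chi\le\varrho(\chi)\le e^{2\epsilon}\chi\,.
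\end{align}

First, we consider the area \(A(\chi)\equiv\int D^2d\Omega\), where the integral is taken over the rays that reach \(\chi\).
These rays cover the set \(\{T=\chi\}\), which contains the boundary of \(B_\chi\).
By the area formula, \(A\) is at least the physical area of this boundary, and hence at least \(a^2e^{-2\epsilon}\) times its Euclidean area.
The isoperimetric inequality states that the boundary of any compact set of volume \(4\pi\varrho^3/3\) in \(\mathbb{R}^3\) has two-dimensional Hausdorff measure at least \(4\pi\varrho^2\)~\cite{Federer}.
Thus, however wrinkled the wavefront is,
\begin{align}\label{eq:area}
A(\chi)\ge4\pi e^{-2\epsilon}a^2\varrho^2\ge4\pi e^{-6\epsilon}a^2\chi^2\,.
\end{align}
Since \(4\pi D_*^2\ge A(\chi_{\mathrm{m}})\), we obtain
\begin{align}\label{eq:Dstar}
D_*\ge e^{-\epsilon}(a\varrho)_{\mathrm{m}}\ge e^{-3\epsilon}\bar D_{\mathrm{m}}\,,
\end{align}
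where the subscript m denotes the value at \(\chi_{\mathrm{m}}\).

Next, we consider the map from \(\chi\) and the direction on the sky to \(\bm{x}\).
It is one-to-one except at the end points of the rays.
The end points form the graph of a semicontinuous function on the sky, and so they have zero measure.
Along a ray, \(dx^i/d\chi=N\nu^i+\beta^i\), where \(\nu^i\) is the unit normal of the wavefront with respect to \(\gamma_{ij}\).
The Jacobian of the map is then given by
\begin{align}
\sqrt{\det\gamma}\;d^3x=(N+\gamma_{ij}\beta^i\nu^j)\,\frac{D^2}{a^2}\,d\chi\,d\Omega\,.
\end{align}
With Eq.~\eqref{eq:A1}, this yields \(D^2d\ell\,d\Omega\le e^{4\epsilon}a^3d^3x\), where \(a\) is evaluated at \(\chi=T(\bm{x})\).
Integrating by parts in \(\chi\), we find
\begin{align}\label{eq:U}
U\le\frac{4\pi}{3}e^{4\epsilon}\int_0^{\chi_{\mathrm{m}}}a^3\,d(\varrho^3)
=\frac{4\pi}{3}e^{4\epsilon}\left[(a\varrho)_{\mathrm{m}}^3+\int_0^{\chi_{\mathrm{m}}}\varrho^3\left(-\frac{da^3}{d\chi}\right)d\chi\right].
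\end{align}
By Eq.~\eqref{eq:rho}, the last integral is at most \(e^{12\epsilon}\zeta_0(a\varrho)_{\mathrm{m}}^3\), where
\begin{align}
\zeta_0\equiv\frac{1}{\bar D_{\mathrm{m}}^3}\int_0^{\chi_{\mathrm{m}}}\chi^3\left(-\frac{da^3}{d\chi}\right)d\chi
=\frac{3}{\bar D_{\mathrm{m}}^3}\int_0^{z_{\mathrm{m}}}\frac{\bar D^3(z)}{1+z}\,dz
\end{align}
is a background quantity.
Combining this with Eq.~\eqref{eq:Dstar}, we arrive at
\begin{align}\label{eq:UV}
U\le e^{7\epsilon}\left(1+e^{12\epsilon}\zeta_0\right)V_*\,.
\end{align}

\subsection{Evaluation of the bound}

We define
\begin{align}\label{eq:zeta}
1+\zeta\equiv e^{7\epsilon}\left(1+e^{12\epsilon}\zeta_0\right)+\frac{3e^{3\epsilon}\sigma}{\bar D_{\mathrm{m}}}\,.
\end{align}
Equations~\eqref{eq:VU}, \eqref{eq:Dstar} and \eqref{eq:UV} give \(V\le(1+\zeta)V_*\).
Since \(W\ge V_*\), it follows that \(\langle z\rangle\le\zeta\).
If \(\zeta\le1/2\), we can use Eq.~\eqref{eq:tangent} with \(z_1=\zeta\) to get
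\begin{align}
\int\bar D(z)\,dW\le w_1V-w_2W\le\left[w_1(1+\zeta)-w_2\right]V_*=\bar D(\zeta)\,V_*\,.
\end{align}
We divide this by \(M\ge\pi D_*^4\) and use Eq.~\eqref{eq:Dstar} once more.
This proves our main result.
\emph{If Eqs.~\eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:A3} hold and \(\zeta\le1/2\), then}
\begin{align}\label{eq:main}
\langle z\rangle\le\zeta\,,\qquad
\frac{\hat H_0}{H_0}\le\frac43\,e^{3\epsilon}\,\frac{\bar D(\zeta)}{\bar D(z_{\mathrm{m}})}\,.
\end{align}

The assumption~\eqref{eq:A3} entered only through Eq.~\eqref{eq:VU}.
For sources in arbitrary motion, suppose that \(V\le(1+v)U\) with some \(v\ge0\).
For non-relativistic motion, \(V/U-1\) is the volume average of the radial peculiar velocity, up to \(\mathcal{O}(\epsilon)\) and terms quadratic in the velocity.
Then Eq.~\eqref{eq:main} holds with \(1+\zeta=(1+v)e^{7\epsilon}(1+e^{12\epsilon}\zeta_0)\).
In particular, the bound with \(\sigma=0\) applies to any sample without a net outflow, by which we mean \(V\le U\).

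To see the size of each term, we expand
\begin{align}
H_0\bar D(z)=z-\left(1+\frac34\Omega_{\mathrm{m}}\right)z^2+\cdots\,,\qquad
\zeta_0=\frac34z_{\mathrm{m}}+\frac{27\Omega_{\mathrm{m}}-12}{80}z_{\mathrm{m}}^2+\cdots\,.
\end{align}
Keeping the leading contribution of each kind in Eq.~\eqref{eq:main}, we have
\begin{align}\label{eq:expanded}
\frac{\hat H_0-H_0}{H_0}\lesssim\frac{4+51\Omega_{\mathrm{m}}}{80}\,z_{\mathrm{m}}+\frac{28}{3}\frac{\epsilon}{z_{\mathrm{m}}}+\frac{4H_0\sigma}{z_{\mathrm{m}}^2}\,.
\end{align}
The first coefficient is improved to \(3\Omega_{\mathrm{m}}/5\) in Section~\ref{sec:optimal}.
For the dust flow of Section~\ref{sec:adhesion}, the last term is \(8H_0t_0\epsilon/z_{\mathrm{m}}^2\), and the excess is at most \(\mathcal{O}(\epsilon^{1/3})\) at \(z_{\mathrm{m}}\sim\epsilon^{1/3}\).
Thus, for any sequence of such spacetimes whose metrics converge uniformly to the background,
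\begin{align}
\limsup_{z_{\mathrm{m}}\to0}\,\limsup_{\epsilon\to0}\,\hat H_0\le H_0\,.
\end{align}

In Table~\ref{tab:bounds}, we evaluate Eq.~\eqref{eq:main} for \(\Omega_{\mathrm{m}}=0.315\) and \(z_{\mathrm{m}}=0.15\).
In this case, \(H_0\bar D_{\mathrm{m}}=0.1257\), \(\zeta_0=0.1120\) and \(H_0t_0=0.951\).
Without a net outflow, the bound is well below the Hubble tension.
With the largest outflow allowed by Eq.~\eqref{eq:sigma}, it reaches the tension only at \(\epsilon\simeq10^{-4}\).

\begin{table}[tbp]
\centering
\begin{tabular}{cccc}
\hline
\(\epsilon\) & Eq.~\eqref{eq:main}, no net outflow & Eq.~\eqref{eq:main}, dust flow & Eq.~\eqref{eq:slow}, dust flow\\
\hline
\(10^{-5}\) & \(4.0\%\) & \(4.4\%\) & \(0.5\%\)\\
\(5\times10^{-5}\) & \(4.3\%\) & \(6.2\%\) & \(2.7\%\)\\
\(10^{-4}\) & \(4.7\%\) & \(8.4\%\) & \(5.4\%\)\\
\hline
\end{tabular}
\caption{Upper bounds on \(\hat H_0/H_0-1\) for \(\Omega_{\mathrm{m}}=0.315\) and \(z_{\mathrm{m}}=0.15\), rounded to one decimal place.
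For the dust flow we use \(\sigma=2t_0\sinh\epsilon\).
The last column also assumes Eq.~\eqref{eq:A4}, with the illustrative value \(\iota=4\epsilon\).}\label{tab:bounds}
\end{table}

\section{Slowly varying metric case}\label{sec:slow}

The first term in Eq.~\eqref{eq:expanded} survives at \(\epsilon\to0\) because nothing so far prevents a large integrated Sachs-Wolfe effect.
In this section, we add the assumption
\begin{align}\label{eq:A4}
e^{-\iota}a\,d\ell\le d\lambda\le e^{\iota}a\,d\ell\quad\text{on the rays}\,.
\end{align}
For an observer moving normally to the slices, this is a condition on the time derivative of the metric alone.
Indeed, \(a\,d\ell/d\lambda=k_\eta/[N(N+\gamma_{ij}\beta^i\nu^j)]\), and \(k_\eta=N+\gamma_{ij}\beta^i\nu^j\) at the observer.
Hence, we can take \(\iota\) to be \(3\epsilon\) plus the largest change of \(\ln k_\eta\) from its value at the observer.
This change is governed by
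\begin{align}\label{eq:keta}
\frac{dk_\eta}{d\lambda}=\frac{a^2}{2}\,k^\mu k^\nu\,\partial_\eta\!\left(\frac{g_{\mu\nu}}{a^2}\right).
\end{align}
The spatial derivatives remain unrestricted.

We assume \(z_{\mathrm{m}}\le1/2\) and use Eq.~\eqref{eq:tangent} with \(z_1=\bar z(\chi)\), namely \(\bar D(z)\le a\chi+w_1(\bar z)(z-\bar z)\).
For the first term, Eq.~\eqref{eq:area} gives \(a\chi\le e^{3\epsilon}\sqrt{A/4\pi}\), and H\"older's inequality gives \(A^{3/2}\le\sqrt{4\pi}\int D^3d\Omega\).
Using Eq.~\eqref{eq:A4} twice, we find
\begin{align}
\int a\chi\,dW\le e^{\iota+3\epsilon}\int\frac{A^{3/2}}{\sqrt{4\pi}}\,a\,d\ell\le e^{2\iota+3\epsilon}M\,.
\end{align}
For the second term, Eq.~\eqref{eq:A4} implies \((z-\bar z)d\lambda\le[(1+z)d\lambda-d\ell]+\iota\,d\ell\).
Equation~\eqref{eq:layer} with \(g=w_1(\bar z)\) then gives
\begin{align}
\int w_1(\bar z)(z-\bar z)\,dW\le\frac{4\pi\sigma D_*^2+\iota U}{H_0}\,.
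\end{align}
Since \(U\le(1+\zeta)V_*\) and \(M\ge\pi D_*^4\), we obtain
\begin{align}\label{eq:slow}
\frac{\hat H_0}{H_0}\le e^{2\iota+3\epsilon}+\frac{4e^{3\epsilon}(1+\zeta)\,\iota}{3H_0\bar D_{\mathrm{m}}}+\frac{4e^{6\epsilon}\sigma}{H_0\bar D_{\mathrm{m}}^2}\,.
\end{align}
The right-hand side tends to unity at fixed \(z_{\mathrm{m}}\) when \(\epsilon\), \(\iota\) and \(\sigma\) tend to zero.
Its values are shown in the last column of Table~\ref{tab:bounds}.

The contribution of lensing can be bounded from both sides, at any redshift and for clustered sources.
We write
\begin{align}
\ln\frac{H_0^{\mathrm{(I)}}}{H_0}=\frac12\ln\mu+\ln\frac{\bar D(z)}{\bar D(\bar z)}\,,\qquad\mu\equiv\frac{a^2\chi^2}{D^2}\,,
\end{align}
for \(z>0\).
On the wavefront at time \(\chi\), the mean of \(\mu\) with respect to the area element \(D^2d\Omega\) is at most \(4\pi a^2\chi^2/A\).
This is the usual flux conservation argument~\cite{Weinberg,Kibble,Kaiser}, but Eq.~\eqref{eq:area} now supplies the area without perturbation theory and gives \(\langle\mu\rangle\le e^{6\epsilon}\).
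On the other hand, the empty-beam inequality \(D\le\lambda\) and Eq.~\eqref{eq:A4} give \(\mu\ge e^{-2L}\), where
\begin{align}
L\equiv\iota+\ln\left(\frac{1}{a\chi}\int_0^\chi a^2d\chi'\right)=\iota+\frac14\Omega_{\mathrm{m}}\bar z^2+\mathcal{O}(\bar z^3)\,.
\end{align}
Let \(\langle\cdots\rangle_K\) denote the mean over any distribution of sources whose density on the wavefront is at most \(K\) times the uniform one.
Since \(\mu-e^{-2L}\ge0\), we have \(\langle\mu\rangle_K\le e^{-2L}+K(e^{6\epsilon}-e^{-2L})\).
Using \(\ln\mu\le\mu-1\) and \(1-e^{-2L}\le2L\), we find
\begin{align}\label{eq:lensing}
-L\le\left\langle\tfrac12\ln\mu\right\rangle_K\le(K-1)L+\frac K2\left(e^{6\epsilon}-1\right).
\end{align}
For uniformly distributed sources, lensing therefore raises the mean of \(\ln H_0^{\mathrm{(I)}}\) by no more than about \(3\epsilon\).

\section{Optimality of the bounds}\label{sec:optimal}

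Here, we show that the energy condition is indispensable, and we determine the best coefficients of \(z_{\mathrm{m}}\) and \(H_0\sigma/z_{\mathrm{m}}^2\) allowed by our three assumptions.

First, we take \(\beta^i=0\), \(\gamma_{ij}=\delta_{ij}\) and
\begin{align}
N=1+b\,f(r)\sin\frac{\chi-r}{b}\,,\qquad r=|\bm{x}|\,,
\end{align}
where \(b>0\) is a constant and \(f\) is a smooth bounded function vanishing near \(r=0\).
Equation~\eqref{eq:A1} holds with \(\epsilon\to0\) as \(b\to0\).
Since \(N=1\) at \(r=\chi\), the light cone is the same as in the background, and \(D=a\chi\) by spherical symmetry.
Equation~\eqref{eq:keta} reduces to \(d\ln k_\eta/d\chi=f(\chi)\).
For an observer and sources at rest, we find
\begin{align}
1+z=\frac1a\exp\int_0^\chi f\,d\chi'\,,\qquad(1+z)\,d\lambda=d\ell\,,
\end{align}
so Eq.~\eqref{eq:A3} holds with \(\sigma=0\).
Away from the observer, the redshift can be chosen freely while the distance is unchanged.
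Hence, no bound of the form~\eqref{eq:main} is possible without Eq.~\eqref{eq:A2}, however small \(\epsilon\) is.

In this example the shear vanishes, and Eq.~\eqref{eq:A2} holds if and only if
\begin{align}
\frac{dD}{d\lambda}=(1+z)\left[1-H(\bar z)\bar D(\bar z)\right]
\end{align}
is non-increasing.
We choose \(f\) so that \(dD/d\lambda\) follows the background near the observer and then levels off smoothly to a constant.
When the transition is moved toward the observer, we have \(D\to\lambda\), and \(z\) tends to the increasing function \(z_1(\chi)\) defined by
\begin{align}
1+z_1\equiv\frac{1}{1-H(\bar z)\bar D(\bar z)}=1+\bar z+\frac34\Omega_{\mathrm{m}}\bar z^2+\cdots\,.
\end{align}
We assume \(z_{\mathrm{m}}\le0.3\), which ensures \(z_1\le1/2\).
In this limit, both inequalities in Eq.~\eqref{eq:WM} are saturated and \(\langle z\rangle\to\zeta_0\).
With \(y\equiv a\chi\), the ratio \(\hat H_0/H_0\) tends to
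\begin{align}\label{eq:hmax}
h_{\max}\equiv\frac{4}{\bar D_{\mathrm{m}}^4}\int_0^{\bar D_{\mathrm{m}}}\bar D(z_1)\,y^2\,dy=1+\frac35\Omega_{\mathrm{m}}z_{\mathrm{m}}+\mathcal{O}(z_{\mathrm{m}}^2)\,.
\end{align}

No spacetime obeying our assumptions can do better as \(\epsilon,\sigma\to0\).
To show this, we apply Eqs.~\eqref{eq:rho}, \eqref{eq:U}, \eqref{eq:WM} and \eqref{eq:Dstar} to the part of the sample within each depth \(\chi\).
Since \(d\ell=(1+z_1)dy\), they give
\begin{align}
U(\chi)\le4\pi e^{10\epsilon}\int_0^{a\chi}(1+z_1)\,y^2dy\,,\qquad
W(\chi)\ge4\pi e^{-9\epsilon}\int_0^{a\chi}y^2dy\,.
\end{align}
These inequalities remain true when a positive decreasing weight is inserted in the integrals on both sides, because such a weight is a superposition of step functions.
We use Eq.~\eqref{eq:tangent} at \(z_1(\chi)\) and Eq.~\eqref{eq:layer} with \(g=w_1(z_1)\), and then divide by \(M\ge\pi D_*^4\).
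The result is
\begin{align}\label{eq:sharp}
\frac{\hat H_0}{H_0}\le\frac{4e^{12\epsilon}}{\bar D_{\mathrm{m}}^4}\int_0^{\bar D_{\mathrm{m}}}\left[e^{10\epsilon}(1+z_1)w_1(z_1)-e^{-9\epsilon}w_2(z_1)\right]y^2dy+\frac{4e^{6\epsilon}\sigma}{H_0\bar D_{\mathrm{m}}^2}\,.
\end{align}
At \(\epsilon=0\), the square bracket equals \(\bar D(z_1)\).
Therefore, the supremum of \(\hat H_0/H_0\) tends exactly to \(h_{\max}\) as \(\epsilon,\sigma\to0\).
We stress that the example satisfies the energy condition along the observed rays, which is all that we assumed, but it need not do so elsewhere.

Second, we take the background metric and let the sources move radially, with \(1+z=(1+\upsilon)/a\).
Here, \(\upsilon(\chi)\ge0\) is supported in a shell of thickness \(\Delta\ell\) just inside \(\chi_{\mathrm{m}}\), and \(\int\upsilon\,d\ell=\sigma\).
All our assumptions hold with \(\epsilon=\iota=0\).
To first order in \(\upsilon\), the numerator of Eq.~\eqref{eq:estimator} increases by \(4\pi\int w_1D^2\upsilon\,d\ell\), while \(M\) is unchanged.
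For \(\sigma\ll\Delta\ell\ll\bar D_{\mathrm{m}}\) and small \(z_{\mathrm{m}}\), this gives
\begin{align}
\frac{\hat H_0-H_0}{H_0}\simeq\frac{4H_0\sigma}{z_{\mathrm{m}}^2}\,.
\end{align}
Thus, the coefficient of the last term in Eqs.~\eqref{eq:expanded}, \eqref{eq:slow} and \eqref{eq:sharp} cannot be reduced.
This configuration is a Hubble bubble (see, e.g.,~\cite{Marra}).
In the linear theory of a dust-dominated universe, where \(\tau=(1+\phi)t\), it corresponds to a potential that falls from \(\epsilon\) to \(-\epsilon\) across a shell centered on the observer.

\section{Conclusions}\label{sec:conclusion}

We derived an upper bound on the Hubble constant fitted to the luminosity distance-redshift relation in any spacetime that is uniformly close to a flat \(\Lambda\)CDM universe and focuses light.
The bound, Eq.~\eqref{eq:main}, holds in full general relativity, for every observer, and for arbitrary density contrast.
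It extends the conclusion of Ref.~\cite{Miura} from one Newtonian planar configuration to all three-dimensional structures.
Being a worst-case bound, it is much larger than the shift in that particular configuration.
It also provides a test of models of collapsed regions.
A prescription that predicts a larger shift for such a sample must violate the closeness of the metric, the null energy condition, or the condition~\eqref{eq:A3} on the motion of the sources.

We identified the two effects that determine the leading terms of the bound.
One is a coherent outflow, which contributes at most about \(4H_0\sigma/z_{\mathrm{m}}^2\).
The other is a shift of the photon frequency caused by a rapid time variation of the metric, which the energy condition limits to about \(3\Omega_{\mathrm{m}}z_{\mathrm{m}}/5\).
For \(\epsilon=10^{-4}\) and \(z_{\mathrm{m}}=0.15\), the total excess is at most \(4.7\%\) without a net outflow, and at most \(5.4\%\) for a dust flow in a slowly varying metric.
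If neither restriction is made, the bound for this value of \(\epsilon\) is comparable to the tension and does not clearly exclude it.

Our sample is idealized.
It covers the whole sky, is cut at a fixed emission time, is weighted by volume, and contains only first images.
Real supernovae are clustered, are selected by redshift, and mostly lie at smaller distances, where the Doppler term is larger.
We have treated clustering only for the lensing contribution, in Eq.~\eqref{eq:lensing}.
Compact objects must be smoothed for Eq.~\eqref{eq:A1} to hold, and models whose metric is far from any single FLRW metric are not constrained.
Finally, we have not determined whether the term proportional to \(\Omega_{\mathrm{m}}z_{\mathrm{m}}\) can be removed by imposing the null energy condition in all directions throughout the spacetime.

\end{document}
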